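\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newcommand{\Oc}{\mathcal O}
\newcommand{\bp}{\bar\phi}
\newcommand{\bk}{\bar k}
\newcommand{\bW}{\bar W}
\newcommand{\bY}{\bar Y}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}[1]{[\![#1]\!]}
\newcommand{\leg}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
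\newcommand{\Hm}{\cH_{\rm m}}\newcommand{\Hi}{\cH_{\rm in}}\newcommand{\He}{\cH_{\rm ex}}
\newcommand{\DR}{\overline{\rm DR}}\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\begin{center}
{\large\bf Complete Two-loop Anomalous Dimensions for Four-Fermi Operators\\ in Supersymmetric Gauge-Yukawa Theories}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the two-loop anomalous-dimension matrix of the operators $\int d^4\theta\,\Phi^\dag\Phi^\dag\Phi\Phi$ in a general $\mathcal N=1$ theory, including all gauge, Yukawa and penguin contributions. Supersymmetry reduces the problem to the running of a quartic scalar coupling modulo descendant operators. We apply the result to flavor-changing operators and to proton decay with arbitrary Yukawa matrices. It reproduces known two-loop results for soft masses and for $\mathcal N=4$ Yang-Mills theory, and it corrects the gauge terms in the literature.
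\end{abstract}

\section{Introduction}

Proton decay and flavor violation are sensitive to particles far too heavy to be produced directly. In a supersymmetric model, the exchange of such particles generates dimension-six terms in the K\"ahler potential, which contain four-Fermi interactions. Their coefficients must be evolved over many orders of magnitude, down to the superpartner masses. A next-to-leading order prediction therefore needs two-loop anomalous dimensions, in addition to one-loop threshold corrections such as those of Ref.~\cite{thresholds}.

For operators in the superpotential, the two-loop running follows from wave-function renormalization \cite{AR}. For K\"ahler operators, the gauge contribution was studied for proton decay in Ref.~\cite{HKMN}. Hisano, Kuwahara, Omura and Sato \cite{HKOS} extended it to general four-Fermi operators, using the effective K\"ahler potential of Ref.~\cite{GN}. The effective K\"ahler potential has since been computed at three loops for renormalizable models without gauge fields \cite{Martin3}. Without supersymmetry, the two-loop running is now known for the Standard Model effective theory \cite{BFT} and for current-current diagrams in general gauge theories \cite{ADMPV}.

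To our knowledge, the supersymmetric two-loop matrix is still incomplete. Ref.~\cite{HKOS} leaves the superpotential couplings as an open problem. Moreover, a four-Fermi operator mixes into operators with covariant derivatives or vector superfields. The field equations turn these back into four-Fermi operators proportional to $F$- and $D$-terms. Such contributions, which include the ordinary gauge penguin, lie outside the effective K\"ahler potential.

In this paper we compute the complete matrix, for any gauge group, matter content and cubic superpotential. The result is Eq.~\eqref{main}. We use the fact that the lowest component of the operator is a quartic coupling that breaks supersymmetry. The link between hard breaking and long multiplets is familiar from work on emergent supersymmetry \cite{emergent}. It is also standard to obtain the mixing of dimension-four operators by differentiating beta functions \cite{JO}, and to specialize general beta functions to supersymmetry \cite{MV93,MV94}. We combine these ideas and subtract the mixing with supersymmetry descendants, which starts at two loops.

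Section~\ref{sec:red} establishes this reduction and lists the published formulae that we use. The anomalous dimensions are derived in Section~\ref{sec:ano}, and Section~\ref{sec:app} contains applications and checks. We conclude in Section~\ref{sec:con}. The tensor algebra is given in the Appendix.

\section{K\"ahler Operators and Quartic Couplings}\label{sec:red}

Consider chiral superfields $\Phi^i$ with $W=\frac16Y_{ijk}\Phi^i\Phi^j\Phi^k$. The gauge group is a product of simple and $U(1)$ factors without kinetic mixing, and the gauge couplings are absorbed into the generators $T^A$. We add to the K\"ahler potential a gauge-invariant term $\Oc(\Phi^\dag,\Phi)$, with vector superfields implied, where
\begin{equation}
\Oc(\bp,\phi)=\tfrac14\,c^{kl}_{ij}\,\bp_k\bp_l\phi^i\phi^j .
\end{equation}
We work to first order in $c$, so that mass parameters do not affect its running. Subscripts and superscripts on functions denote derivatives with respect to $\phi$ and $\bp$, and $\bY^{ijk}=Y_{ijk}^*$. We take $\Oc$ real; the complex case follows by linearity. The running of the coefficients is written as
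\begin{equation}
\tfrac14\,\mu\frac{dc^{kl}_{ij}}{d\mu}\,\bp_k\bp_l\phi^i\phi^j
=\kappa\,\Gamma^{(1)}\Oc+\kappa^2\,\Gamma^{(2)}\Oc ,\qquad \kappa=\frac1{16\pi^2},
\end{equation}
which is the sign convention of Ref.~\cite{HKOS}.

In components the scalar potential is $V=W_i\bW^i+\frac12D^AD^A$, with $D^A=\bp T^A\phi$. The fermions $(\psi^i,\lambda^A)$ have the field-dependent mass matrix
\begin{equation}\label{M}
M_{ij}=W_{ij},\qquad M_{Ai}=M_{iA}=\sqrt2\,(\bp T^A)_i,\qquad M_{AB}=0 .
\end{equation}

\subsection{Reduction to dimension four}

Let $\cV$ be the space of gauge-invariant scalar operators of dimension four, modulo field equations and total derivatives. We restrict it to operators that are neutral under the classical $R$ symmetry with $R(\phi)=2/3$. It is spanned by $\bp\bp\phi\phi$, $\phi\psi\psi$, $\bp\psi\lambda$, $F_{\alpha\beta}F^{\alpha\beta}$ and their conjugates. Adding an element of $\cV$ to the Lagrangian shifts the couplings of a general renormalizable theory. Hence the renormalization group acts on $\cV$ through the beta functions of that theory, linearized about the supersymmetric point.

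Let $\cS\subset\cV$ be spanned by the supersymmetry variations of operators. We use
$Q_\alpha\phi=\psi_\alpha$, $Q_\alpha\bp=0$, $Q_\alpha\psi^{i\beta}=-\delta_\alpha^\beta\bW^i$ and $Q_\alpha\lambda^{A\alpha}=-\sqrt2D^A$. For any covariant quadratic $f_k(\phi)$ and covariant matrices $t^A$,
\begin{equation}\label{desc}
\begin{split}
\tfrac12Q_\alpha(f_k\psi^{k\alpha})&=-\tfrac12(\partial_jf_k)\psi^j\psi^k-f_k\bW^k,\\
\sqrt2\,Q_\alpha(\bp\, t^A\phi\,\lambda^{A\alpha})&=-\sqrt2\,\bp\, t^A\psi\lambda^A-2D^A\,\bp\, t^A\phi .
\end{split}
\end{equation}
The equation $\partial_{(j}f_{k)}=\delta M_{jk}$ can be solved for any symmetric $\delta M_{jk}$ linear in $\phi$:
\begin{equation}\label{f}
f_k=\phi^j\delta M_{jk}-\tfrac12\phi^i\phi^j\partial_k\delta M_{ij}.
\end{equation}
Thus, modulo $\cS$, a shift $\delta M_{jk}$, $\delta M_{Ak}=\sqrt2(\bp\, t^A)_k$ of the Yukawa couplings is equivalent to the shift
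\begin{equation}\label{trade}
\delta V=-f_k\bW^k-2D^A\,\bp\, t^A\phi+\cc
\end{equation}
of the potential. Likewise, $Q^\alpha(\lambda^\beta F_{\alpha\beta})$ removes $F_{\alpha\beta}F^{\alpha\beta}$. Every class in $\cV/\cS$ is therefore represented by a quartic $\Oc$.

Now consider the map $Q^2\bar Q^2$, which sends an operator to the $D$-term of its multiplet. It has three properties.
\begin{enumerate}
\item It commutes with the renormalization group, because the conserved supercharges are not renormalized.
\item It annihilates $\cS$ up to total derivatives, because $Q^3=\bar Q^3=0$ and $\{Q,\bar Q\}$ is a derivative.
\item It is injective on the quartics, because $\int d^4\theta\,\Oc$ has a tree-level four-fermion amplitude proportional to $c^{kl}_{ij}$.
\end{enumerate}
It follows, to all orders, that the four-Fermi K\"ahler operators close under renormalization on shell, and that their anomalous-dimension matrix is the one induced on $\cV/\cS$. To compute it, we replace $V$ by $V+\Oc$ in the general beta functions, keep the linear terms, and project along $\cS$.

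The quartic couplings first enter the Yukawa beta function at two loops, and they are absent from the gauge beta function at that order. For a two-loop result the classical relation \eqref{trade} is therefore sufficient.

This construction also fixes the scheme. The K\"ahler operator is the $D$-term of the multiplet whose lowest component is the $\MS$ operator $\Oc(\bp,\phi)$, while the gauge and Yukawa couplings are $\DR$ couplings. The one-loop difference between $\MS$ and $\DR$ quartic couplings does not depend on the quartic couplings. Hence $c$ is a $\DR$ coefficient, with any $\epsilon$-scalar coupling induced by a penguin loop absorbed as in the $\DR'$ scheme \cite{DRp}.

\subsection{General beta functions}

We use the $\MS$ results of Ref.~\cite{MaVa}, in the form of Eqs.~(22), (23), (35), (38) and (44) of Ref.~\cite{LWX}. Take real scalars $\phi_a$ with generators $\theta^A$, and write $M=y_a\phi_a$, $\Theta^{AB}=\{\theta^A,\theta^B\}$, $C=\theta^A\theta^A$ and $(Y_2)_{ab}=\mathrm{Re}\,\tr\, y_a^\dag y_b$. Omitting terms independent of $V$, the beta functions are
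\begin{align}
\beta^{(1)}_V&=\tfrac12V_{ab}V_{ab}+(\gamma_s^{(1)}\phi)_aV_a,\label{b1}\\
\beta^{(2)}_V&=-\tfrac12V_{ab}V_{acd}V_{bcd}+\tr\big[(C-Y_2)V''V''\big]+3\,\tr(\theta^AV''\theta^AV'')
+V_{ab}\,\tr(My_a^\dag My_b^\dag+\hc)\nonumber\\
&\quad+\tfrac54V_{ab}\Theta^{AB}_{ab}\,\phi\Theta^{AB}\phi
+\tfrac14V_{ab}(\Theta^{AB}\phi)_a(\Theta^{AB}\phi)_b+(\gamma_s^{(2)}\phi)_aV_a,\label{b2}\\
\beta^{(2)}_M&=-2V_{bcd}\,y_by_c^\dag y_d+\tfrac1{12}\,y_b\phi_aV_{acde}V_{bcde}.\label{bM}
\end{align}
Here $\gamma_s$ is the scalar anomalous dimension in Landau gauge, with $\gamma_s^{(1)}=Y_2-3C$. At two loops it depends on $V$ only through the term $\frac1{12}V_{acde}V_{bcde}$.

In the supersymmetric theory we define
\begin{equation}
\begin{gathered}
C=T^AT^A,\quad \tr\,T^AT^B=S_A\delta^{AB},\quad f^{ACD}f^{BCD}=G_A\delta^{AB},\quad b_A=S_A-3G_A,\\
(P_X)^i_j=\tfrac12\bY^{ikl}X^m_kY_{jml},\qquad P=P_{\mathbf 1},
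\end{gathered}
\end{equation}
so that $Y_2=P+2C$. A subscript $S$, $G$ or $b$ on a sum over $A$ weights the summand; for example, $C_b=b_AT^AT^A$. The anomalous dimensions of the superfields are \cite{MV94}
\begin{equation}
\gamma^{(1)}=P-2C,\qquad \gamma^{(2)}=-2P_P+4P_C-2CP+2C_b+4C^2 .
\end{equation}

The supersymmetric point is displaced in $\MS$ \cite{MV93}. Relative to their $\DR$ values, the gauge, gaugino and $\phi^i\psi^j\psi^k$ couplings are multiplied by $1-\frac\kappa6G$, $1+\frac\kappa2(G-C)$ and $1+\frac\kappa2(C_j+C_k-2C_i)$, respectively. The potential is shifted by
\begin{equation}\label{dV}
\Delta V=-\tfrac\kappa2\,m^{AB}m^{AB},\qquad m^{AB}=\bp\{T^A,T^B\}\phi .
\end{equation}
In terms of $\DR$ couplings, the scalar anomalous dimension is then (see Ref.~\cite{Martin01} and the Appendix)
\begin{equation}\label{gs}
\gamma_s^{(1)}=P-C,\qquad \gamma_s^{(2)}=\gamma^{(2)}-C_S-2C^2+\tfrac{15}4C_G .
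\end{equation}

\section{Two-loop Anomalous Dimensions}\label{sec:ano}

We first define the structures that appear in the result. The operator $\leg X=(X\phi)^i\partial_i+(\bp X)_i\partial^i$ inserts a matrix $X$ on every leg. The Casimirs of the two antichiral legs are $C_1,C_2$, and those of the chiral legs are $C_3,C_4$. The Casimir $\hat C$ of the chiral pair and the double gauge exchange $\cX$ are given by
\begin{equation}
\hat C\Oc=(\bp T^A)_i\,\Oc^i_j\,(T^A\phi)^j,\qquad
\cX=(\bp T^AT^B)_i\,\Oc^i_j\,(T^BT^A\phi)^j .
\end{equation}
Closing two legs of the operator gives the matrices
\begin{equation}
\begin{gathered}
u[X]^k_i=c^{kl}_{ij}X^j_l,\qquad z^A=u[T^A],\qquad u^{AB}=u[\{T^A,T^B\}],\\
E_D=T^Az^A,\qquad (E_F)^i_j=\tfrac14\bY^{imp}Y_{klp}\,c^{kl}_{jm}+\hc,
\end{gathered}
\end{equation}
from which we build the penguin terms
\begin{equation}
\begin{gathered}
\cP[X]=D^A\,\bp\,u[XT^A]\phi,\qquad \cD[X]=D^A\,\bp T^AX\phi,\qquad
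\cZ=\tfrac12m^{AB}\,\bp\,u^{AB}\phi,\\
\cP_1=D^A\,\bp T^Bu^{AB}\phi,\qquad \cP_2=m^{AB}\,\bp\{T^A,z^B\}\phi .
\end{gathered}
\end{equation}
With $\cM^i_j=\bW^{im}W_{mj}$, the exchange of chiral superfields gives
\begin{equation}
\begin{aligned}
\cH&=\Oc^j_i\cM^i_j, & \Hm[X]&=\Oc^j_i\bW^{im}X^n_mW_{nj},\\
\Hi[X]&=\Oc^j_i\{X,\cM\}^i_j, & \He[X]&=\Oc^j_i\,\leg X\cM^i_j,\\
\cN&=\big(\leg{T^A}\Oc^j_i\big)\bW^{im}(T^A)^n_mW_{nj},\quad & \cR_1&=\Oc^j_i\bY^{ikm}Y_{jkn}\cM^n_m,\\
\cR_2&=\Oc^{kl}_j\cM^m_kY_{mlp}\bW^{pj}+\cc &&
\end{aligned}
\end{equation}
The remaining structures are
\begin{equation}
\begin{split}
\cF[X]&=\Oc^{ij}Y_{ijn}X^n_m\bW^m+\cc,\qquad \cF'[X]=\Oc^{ij}X^k_iY_{kjn}\bW^n+\cc,\\
\cG&=W_{kl}\,c^{kl}_{jr}\big[\phi^jC^r_m\bW^m-(C\phi)^j\bW^r\big]+\cc,\\
\cJ&=Y_{ijk}\big[2(z^A\phi)^i(T^A\phi)^j+(E_D\phi)^i\phi^j\big]\bW^k+\cc,\\
\cR_3&=\Oc^{kl}_jY_{klp}\bW^{pm}\cM^j_m+\cc,\qquad
\cR_4=c^{kl}_{jr}\bW^rW_{km}\bY^{mjn}W_{nl}+\cc
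\end{split}
\end{equation}

At one loop, Eq.~\eqref{b1} gives $V_{ab}\Oc_{ab}+\leg{P-C}\Oc$. Inserting the derivatives \eqref{Vd} of the potential, we find
\begin{equation}\label{one}
\Gamma^{(1)}\Oc=\big(\leg{\gamma^{(1)}}+4\hat C\big)\Oc+2\cP[\mathbf 1]+2\cH+\cF[\mathbf 1].
\end{equation}
For $Y=0$ the first term is the result of Refs.~\cite{HKMN,HKOS}.

At two loops, the linearization of Eqs.~\eqref{b2} and \eqref{bM} has nine parts:
\begin{equation}\label{parts}
\begin{aligned}
\text{(a)}&\quad -\tfrac12\Oc_{ab}V_{acd}V_{bcd}, &\qquad \text{(b)}&\quad -V_{ab}V_{acd}\Oc_{bcd},\\
\text{(c)}&\quad -2\,\tr[(P+C)V''\Oc''], & \text{(d)}&\quad 6\,\tr(\theta^AV''\theta^A\Oc''),\\
\text{(e)}&\quad \Oc_{ab}\,\tr(My_a^\dag My_b^\dag+\hc), & \text{(f)}&\quad \text{the $\Theta$ terms, plus }\Delta V_{ab}\Oc_{ab}/\kappa,\\
\text{(g)}&\quad \leg{\gamma_s^{(2)}}\Oc, & \text{(h)}&\quad \text{the variation of $\gamma_s^{(2)}$ in $\beta_V$ and $\beta_M$},\\
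\text{(i)}&\quad \delta M=-2\Oc_{bcd}\,y_by_c^\dag y_d. &&
\end{aligned}
\end{equation}
The Yukawa couplings generated in (h) and (i) are converted to quartics with Eq.~\eqref{trade}. Each part is evaluated in the Appendix. Here we collect the results by order in the couplings.

On a pair of legs, let $\Omega=T^A\otimes T^A$, $\Sigma=C\otimes1+1\otimes C$ and $\Sigma'=C^2\otimes1+1\otimes C^2$. We write $\pr{\,\cdot\,}$ for the sum of the actions on the chiral pair and on the antichiral pair of $\Oc$. We also define
\begin{equation}\label{Y}
\cY=(\bp T^A)_i\Oc^i_j(CT^A\phi)^j+\cc=\pr{\Sigma'+\Sigma\Omega},
\end{equation}
and $\cP_G=G_AD^A\,\bp z^A\phi$. The terms of order $g^4$, apart from $\leg{\gamma^{(2)}}\Oc$, are
\begin{align}
\text{(a)}&=-\pr{2\Omega^2+2\Sigma\Omega+2\Omega_S-\Omega_G}-2\cX-2\cY+(3\hat C_G-2\hat C_S)\Oc-2\cZ,\nonumber\\
\text{(b)}&=-\pr{12\Omega^2+8\Sigma\Omega+2\Sigma'}+4\cX-4\cP_1-2\cP_2-4\cD[E_D]+2\cP_G,\nonumber\\
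\text{(c)}&=-2\pr{\Sigma\Omega}-2\cY-4\cP[C],\nonumber\\
\text{(d)}&=-12\pr{\Omega^2}+12\cX+12\cP[C]-6\cP_G,\nonumber\\
\text{(e)}&=\pr{16\Omega^2+8\Omega_G},\label{g4}\\
\text{(f)}&=-\pr{6\Omega^2+\tfrac32\Omega_G}-6\cX+\tfrac32\hat C_G\Oc+6\cZ,\nonumber\\
\text{(g)}&=-\pr{\Sigma_S+2\Sigma'-\tfrac{15}4\Sigma_G},\nonumber\\
\text{(h)}&=-2\cD[E_D],\qquad \text{(i)}=8\cP_1+4\cP_G .\nonumber
\end{align}
Since $\hat C=\Sigma+2\Omega$ on either pair, the terms with $S$ and $G$ add up to $-4\hat C_b\Oc$. The other pair operators add up to
$-\pr{16\Omega^2+16\Sigma\Omega+8\Sigma'}=-[8\hat C^2+4(C_1-C_2)^2+4(C_3-C_4)^2]\Oc$.

The terms of order $g^2Y^2$ are
\begin{align}
\text{(a)}&=2\cA-\cF[C]-4\Hm[C]+2\Hi[C]+4\cT,\nonumber\\
\text{(b)}&=-2\cF[C]+4\cN-2\cJ+\cB_1-\cB_2,\nonumber\\
\text{(c)}&=-2\cA-4\cP[P]-2\cF'[C]-2\Hi[C],\nonumber\\
\text{(d)}&=-3\cF[C]+6\cF'[C]+6\Hi[C]-6\He[C]+12\cT,\label{g2y2}\\
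\text{(e)}&=8\Hm[C]-4\Hi[C]+4\He[C]-16\cT,\nonumber\\
\text{(h)}&=2W_i(E_D)^i_j\bW^j-2\cD[E_F],\qquad \text{(i)}=2\cF[C]+2\cG-2\cB_1 ,\nonumber
\end{align}
and those of order $Y^4$ are
\begin{equation}\label{y4}
\begin{aligned}
\text{(a)}&=-2\Hm[P]-2\cR_1-\cR_5,\quad & \text{(b)}&=-2\cR_2-\cR_3-2\cR_6,\\
\text{(c)}&=-2\cF'[P]-2\Hi[P], & \text{(e)}&=\cR_5,\\
\text{(h)}&=2W_i(E_F)^i_j\bW^j, & \text{(i)}&=2\cR_6-\cR_4 .
\end{aligned}
\end{equation}
The auxiliary structures $\cA$, $\cT$, $\cR_5$, $\cR_6$ and $\cB_{1,2}$ are defined in Eq.~\eqref{aux}. The first four cancel in the sum, and gauge invariance gives $\cB_1+\cB_2=-4\cD[E_F]$. We arrive at the complete two-loop anomalous dimension,
\begin{equation}\label{main}
\boxed{
\begin{aligned}
\Gamma^{(2)}\Oc={}&\big[\leg{\gamma^{(2)}}-4\hat C_b-8\hat C^2-4(C_1-C_2)^2-4(C_3-C_4)^2\big]\Oc+8\cX\\
&+4\cZ-4\cP[\gamma^{(1)}]+4\cP_1-2\cP_2+\cD[2E_F-6E_D]\\
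&-2\Hm[\gamma^{(1)}]-2\Hi[P-C]-2\He[C]+4\cN-2\cR_1-2\cR_2\\
&-2\cF'[\gamma^{(1)}]-4\cF[C]+2\cG-2\cJ-\cR_3-\cR_4+2W_i(E_F+E_D)^i_j\bW^j .
\end{aligned}}
\end{equation}
The first line describes the field renormalization and gauge exchange between the legs. The second line contains the gauge penguins, and the third the Yukawa exchange between chiral and antichiral legs. The last line contains the remaining Yukawa terms, which arise when legs of the operator annihilate.

\section{Applications}\label{sec:app}

\subsection{$\Delta F=2$ Operators}

Suppose that the operator changes flavor by two units and that the Yukawa couplings of its legs are negligible. Only the first line of Eq.~\eqref{main} then survives, and it becomes
\begin{equation}\label{gauge}
\Gamma_g^{(2)}\Oc=\big[2\leg{C_b}-4\hat C_b+8(C_1C_2+C_3C_4-\hat C^2)\big]\Oc+8\cX .
\end{equation}
For $\Oc=(\Phi_1^\dag\Phi_2)^2$, with each bracket a gauge singlet, we have $\cX=(2C^2+2\Omega^2+\Omega_G)\Oc$, where $\Omega$ acts on the chiral pair. Hence
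\begin{equation}
\Gamma^{(1)}=8\Omega,\qquad \Gamma^{(2)}=-8\Omega_b+8\Omega_G-64C\Omega-16\Omega^2 .
\end{equation}
For the right-handed down-type quarks, $\Omega=\frac13g_3^2+\frac19g_Y^2$.

Equation~\eqref{gauge} disagrees with Refs.~\cite{HKMN,HKOS}. In our notation the general formula of Ref.~\cite{HKOS}, without its flavor-trace term, is
\begin{equation}\label{old}
\big[\leg{\gamma^{(2)}}-8\hat C^2+4\hat C\leg C\big]\Oc-4\cY+8\cX
=\Gamma_g^{(2)}\Oc+4\hat C_b\Oc+4\cY .
\end{equation}
Current conservation decides between the two. Take $W=0$ and $\Oc=X^\dag X\,\Phi^\dag t\,\Phi$, where $X$ is a free singlet and $t$ is a traceless generator of a flavor symmetry. This is a free bilinear times a conserved current multiplet, so it cannot run. Here $C_1=C_3=0$, $C_2=C_4=\hat C=C$, $\cX=C^2\Oc$ and $\cY=2C^2\Oc$. Equation~\eqref{gauge} vanishes, whereas Eq.~\eqref{old} gives $(4C_b+8C^2)\Oc$. The latter is nonzero even for $b=0$, so the difference is not a change of scheme. We have not traced its origin in the earlier calculation.

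\subsection{$\Delta F=1$ Operators}

As an example with penguins, take $\Oc=(\chi_1^\dag\chi_2)\,\Phi^\dag c\,\Phi$. The fields $\chi_{1,2}$ have no Yukawa couplings and carry only a charge $q$ under a $U(1)$ generator $T$, as do the light right-handed leptons to a good approximation. The gauge-invariant matrix $c$ acts on the other fields, whose couplings are arbitrary. Now $z^A$ and $u^{AB}$ act only on $\chi$, and the last line of Eq.~\eqref{main} vanishes. The terms of the same form as $\Oc$ give
\begin{equation}
\begin{split}
\Gamma^{(1)}c&=\beta^{(1)}_{m^2}[c]+8qTc,\\
(\Gamma^{(2)}c)^i_j&=\Big(\beta^{(2)}_{m^2}[c]-8qT(b_T+4C+4q^2+2qT)c+8qT\,\tr(T^2c)\\
&\qquad-(8qT^2+6q^2T)\,\tr(Tc)\Big)^i_j+8q\,\bY^{ikm}Y_{jln}\,c^l_kT^n_m .
\end{split}
\end{equation}
Here $b_T=\tr\,T^2$, and $\beta_{m^2}[c]$ collects the terms that remain at $q=0$:
\begin{equation}
\begin{split}
\beta^{(1)}_{m^2}[c]={}&\{P,c\}+4P_c+2T^A\tr(T^Ac),\\
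\beta^{(2)}_{m^2}[c]^i_j={}&\big(\{-2P_P+4P_C-2CP,c\}-4P_{\{P,c\}}-8P_{P_c}\\
&+8T^AT^B\tr(T^AT^Bc)-4T^A\tr(\gamma^{(1)}T^Ac)\big)^i_j\\
&+\bY^{ikm}Y_{jln}\,c^l_k\big[-2P^n_m+4(C_k+C_m-C_i)\delta^n_m\big].
\end{split}
\end{equation}
For $q=0$ the fields $\chi$ can be replaced by supersymmetry-breaking spurions. These expressions must then be the $\DR'$ beta function of a soft scalar mass matrix, with vanishing gaugino masses and trilinear terms. They agree term by term with Refs.~\cite{MV94,DRp}.

\subsection{Proton Decay Operators}

In the minimal supersymmetric standard model, write
$W=(Y_u)_{ab}\bar U_aQ_bH_u+(Y_d)_{ab}\bar D_aQ_bH_d+(Y_e)_{ab}\bar E_aL_bH_d$, with $QH=\epsilon_{rs}Q^rH^s$. The operators are
\begin{equation}
\Oc^{(1)}_{abcd}=\epsilon_{\alpha\beta\gamma}\epsilon_{rs}\bar U^{\dag\alpha}_a\bar D^{\dag\beta}_bQ_c^{r\gamma}L_d^s,\qquad
\Oc^{(2)}_{abcd}=\epsilon_{\alpha\beta\gamma}\epsilon_{rs}\bar E^\dag_a\bar U^{\dag\alpha}_bQ_c^{r\beta}Q_d^{s\gamma}.
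\end{equation}
Every term in the second and fourth lines of Eq.~\eqref{main} contains a tensor that is linear in $c$ and has at most three matter indices. No such tensor can carry $\Delta B=\Delta L=1$, so these lines vanish.

For the gauge part, an exchange between an antichiral leg $x$ and a chiral leg $y$ gives the number $g_Y^2q_xq_y$, plus $\frac23g_3^2$ if both are colored. Here $q$ is the hypercharge of the chiral superfield. The four such numbers add up to $\hat C$, and their squares add up to the eigenvalue of $\cX$. The one-loop part is $\Gamma^{(1)}_g=4\hat C-2\leg C$. Equation~\eqref{gauge} gives the following coefficients, where $(b_3,b_2,b_Y)=(-3,1,11)$:
\begin{equation}\label{pd}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
 & g_3^4 & g_2^4 & g_Y^4 & g_3^2g_2^2 & g_3^2g_Y^2 & g_2^2g_Y^2\\ \hline
\Oc^{(1)} & \frac{64}9+\frac83b_3 & \frac92+3b_2 & \frac{257}{162}+\frac{11}9b_Y & 8 & \frac{152}{27} & \frac53\\
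\Oc^{(2)} & \frac{64}9+\frac83b_3 & \frac92+3b_2 & \frac{665}{162}+\frac{23}9b_Y & 16 & \frac{176}{27} & \frac13
\end{array}
\end{equation}
Adding the excess in Eq.~\eqref{old} to these entries reproduces those of Ref.~\cite{HKOS}.

The map $h:\Oc\mapsto\cH$ is a sum of five Higgs exchanges, $h=\sum_ph_p$, with
\begin{equation}
\begin{aligned}
h_1\Oc^{(1)}_{abcd}&=-(Y_u)_{af}(Y_u^*)_{ec}\,\Oc^{(1)}_{ebfd}, &
h_4\Oc^{(2)}_{abcd}&=-(Y_u)_{bf}(Y_u^*)_{ec}\,\Oc^{(2)}_{aefd}+(c\leftrightarrow d),\\
h_2\Oc^{(1)}_{abcd}&=-(Y_d)_{bf}(Y_d^*)_{ec}\,\Oc^{(1)}_{aefd}, &
h_5\Oc^{(2)}_{abcd}&=-(Y_e)_{af}(Y_d^*)_{ec}\,\Oc^{(1)}_{bedf}+(c\leftrightarrow d),\\
h_3\Oc^{(1)}_{abcd}&=-(Y_d)_{bf}(Y_e^*)_{ed}\,\Oc^{(2)}_{eafc}. &&
\end{aligned}
\end{equation}
Each $h_p$ vanishes on the other type of operator. The exchanged field is $H_u$ for $p=1,4$ and $H_d$ otherwise. Applying $h$ twice shows that $\cR_1+\cR_2=(h^2-h')\Oc$, where $h'\Oc=c^{kl}_{ij}\cM^i_k\cM^j_l$. Explicitly,
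\begin{equation}
\begin{split}
h'\Oc^{(1)}_{abcd}&=2(Y_u)_{af}(Y_u^*)_{ec}(Y_d)_{bn}(Y_e^*)_{md}\,\Oc^{(2)}_{mefn},\\
h'\Oc^{(2)}_{abcd}&=2(Y_u)_{bf}(Y_u^*)_{ec}(Y_e)_{an}(Y_d^*)_{md}\,\Oc^{(1)}_{emfn}+(c\leftrightarrow d).
\end{split}
\end{equation}

The gauge terms in the third line of Eq.~\eqref{main} multiply $h_p$ by
\begin{equation}
w_p=4C_H+2(C_{\rm in}-C_{\rm ex})+3g_2^2+4g_Y^2q_Hq_{\rm sp}.
\end{equation}
Here $C_{\rm in}$ and $C_{\rm ex}$ are the summed Casimirs of the two legs before and after the exchange, and $q_{\rm sp}$ is the summed hypercharge of the two spectators. The last two terms come from $4\cN$. This gives $w_1=w_3=6g_2^2+\frac23g_Y^2$ and $w_2=w_4=w_5=6g_2^2+\frac{10}3g_Y^2$. The full result is
\begin{equation}
\begin{split}
\Gamma^{(1)}&=\Gamma_g^{(1)}+\leg P+2h,\\
\Gamma^{(2)}&=\Gamma_g^{(2)}+\leg{-2P_P+4P_C-2CP}+\sum_ph_p\,(w_p-2P_H-2P_{\rm in})-2h^2+2h' .
\end{split}
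\end{equation}
In the sum, $P_H$ is the value of $P$ on the exchanged Higgs field, and $P_{\rm in}$ is the sum of the insertions of $P$ on the two legs on which $h_p$ then acts. For example, if only $y_t$ is kept, the Yukawa terms for $\Oc^{(1)}_{3b3d}$ are $y_t^2$ at one loop and $-3y_t^4$ at two loops.

\subsection{$\mathcal N=4$ Yang-Mills Theory}

A test that involves all four lines of Eq.~\eqref{main} is provided by planar $\mathcal N=4$ theory. There $\gamma=b=0$, and the eigenvalues of $\Gamma$ are scheme-independent anomalous dimensions. The single-trace singlets of the $SU(3)$ flavor symmetry are
\begin{equation}
O_a=\tr\,\bp_I\bp_J\phi^J\phi^I,\quad O_b=\tr\,\bp_I\bp_J\phi^I\phi^J,\quad
O_\pm=\tr\,\bp_I\phi^I\bp_J\phi^J\pm\tr\,\phi^I\bp_I\phi^J\bp_J .
\end{equation}
In the planar limit only contractions of neighboring fields contribute. The table lists the image of each operator, in powers of $a=g^2N/16\pi^2$. The first three columns give components along $(O_a,O_b,O_+)$, and $O_-$ is mapped to a multiple of itself.
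\begin{equation}
\begin{array}{c|cccc}
 & O_a & O_b & O_+ & O_-\\ \hline
\Gamma^{(1)} & (14,-4,1) & (-2,8,-1) & (8,-8,16) & 12\\ \hline
\text{line 1} & (-4,0,0) & (0,-4,0) & (0,0,-24) & -24\\
\text{line 2} & (-20,0,22) & (4,0,2) & (32,0,-16) & 4\\
\text{line 3} & (-32,16,-16) & (4,4,0) & (-96,32,-24) & -16\\
\text{line 4} & (-14,14,-8) & (6,-6,8) & (-16,16,0) & 0\\ \hline
\Gamma^{(2)} & (-70,30,-2) & (14,-6,10) & (-80,48,-64) & -36
\end{array}
\end{equation}
The eigenvalues through order $a^2$ are
\begin{equation}
12a-48a^2,\qquad (13\pm\sqrt{41})\,a-\Big(46\pm\frac{310}{\sqrt{41}}\Big)a^2,\qquad 12a-36a^2 .
\end{equation}
These are the known values for the Konishi multiplet \cite{BKS}, the two $SO(6)$ singlets of dimension four \cite{Coulomb}, and the multiplet of the exceptional operator \cite{AFS}. None of them was used in the derivation.

\section{Conclusions and Discussion}\label{sec:con}

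The anomalous dimensions of four-Fermi K\"ahler operators are those of quartic scalar operators modulo supersymmetry descendants. From this relation we have derived the full two-loop matrix for a general $\mathcal N=1$ theory. It contains the superpotential couplings left open in Ref.~\cite{HKOS}, as well as the penguin terms that the effective K\"ahler potential does not determine. It also changes the two-loop gauge coefficients for proton decay to those of Eq.~\eqref{pd}.

Our result is linear in the dimension-six coefficients. If dimension-five operators are present, their double insertions add a source term that we have not computed. A complete next-to-leading order prediction also requires matching corrections in the scheme of Section~\ref{sec:red}, and we have made no numerical estimates. Since the reduction holds to all orders, it could be combined with the general three-loop quartic beta function \cite{ST}. That would require the scheme conversion and the descendant relations to one more order.

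\appendix
\section{Evaluation of the Contractions}

In complex notation a real index contracts as $X_aZ_a=X_iZ^i+X^iZ_i$. With $k^A=T^A\phi$ and $\bk^A=\bp T^A$, the derivatives of the potential are
\begin{equation}\label{Vd}
\begin{gathered}
V_{ij}=Y_{ijm}\bW^m+\bk^A_i\bk^A_j,\qquad V^i_j=\cM^i_j+k^{Ai}\bk^A_j+D^A(T^A)^i_j,\\
V^k_{ij}=Y_{ijm}\bW^{mk}+(T^A)^k_i\bk^A_j+(T^A)^k_j\bk^A_i,\qquad V_{ijk}=0 .
\end{gathered}
\end{equation}
With $\Pi=P\otimes1+1\otimes P$, the auxiliary structures are
\begin{equation}\label{aux}
\begin{aligned}
\cA&=\pr{\Pi\Omega}+\cY', & \cY'&=\bk^A_i\Oc^i_j(Pk^A)^j+\cc,\\
\cB_1&=D^A\Oc^{kl}_jY_{kln}(T^A)^n_m\bW^{mj}+\cc,\quad & \cB_2&=D^A\Oc^{kl}_jY_{kln}(T^A)^j_m\bW^{mn}+\cc,\\
\cR_5&=\Oc^{ij}Y_{ikl}\bW^{lm}Y_{jmn}\bW^{nk}+\cc, & \cR_6&=\Oc^{kl}_jW_{km}\bY^{mjn}Y_{nlr}\bW^r+\cc,\\
\cT&=\Oc^j_i\,\bk^A_n\bY^{inm}Y_{jlm}k^{Al}. &&
\end{aligned}
\end{equation}

\paragraph{Identities.}
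The commutation relations and the gauge invariance of $c$ give
\begin{equation}
\begin{gathered}
T^BT^AT^B=(C-\tfrac12G_A)T^A,\qquad T^AT^B\otimes T^BT^A=\Omega^2+\tfrac12\Omega_G,\\
(\bp T^AT^B)_i\Oc^i_j(T^AT^B\phi)^j=\cX-\tfrac12\hat C_G\Oc,\qquad
[T^A,z^B]=if^{ABC}z^C,\qquad [T^B,u^{AB}]=0 .
\end{gathered}
\end{equation}
For an invariant pair operator $K$, we have $\Oc^{ij}[(\bp\otimes\bp)K]_{ij}+\cc=2\pr K$. A generator acting on one leg of a pair, when the other leg is a bare $\phi$, can be replaced by half the total generator of the pair. The total generator commutes with $c$.

The generators on the three legs of $Y_{ijk}$ sum to zero. Therefore an exchange between legs $i$ and $j$ equals $\frac12(C_k-C_i-C_j)$, and
\begin{equation}\label{idY}
\begin{gathered}
\bY^{nmk}(T^A)^l_kY_{ilm}=-(PT^A)^n_i,\qquad \bk^A_m\bW^{mn}=-(T^A)^n_m\bW^m,\\
\{T^A,\cM\}^i_j+\leg{T^A}\cM^i_j=-2\bW^{im}(T^A)^n_mW_{nj}.
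\end{gathered}
\end{equation}
In $\cH=\Oc^j_i\bp_n\bY^{inm}Y_{jlm}\phi^l$, let $t_{xy}$ denote the result of inserting $T^A$ on the legs $x$ and $y$, so that $t_{nl}=\cT$. The same rule gives
\begin{equation}\label{t}
t_{nj}+t_{il}=\Hm[C]+\tfrac12\He[C]-\tfrac12\Hi[C]-2\cT,\qquad
t_{ij}=\tfrac12\Hi[C]-\tfrac12\He[C]+\cT .
\end{equation}

\paragraph{Part (a).}
With $N_{ab}=V_{acd}V_{bcd}$, this part is $-\frac12(\Oc^{ij}N_{ij}+\cc)-\Oc^j_iN^i_j$. Here $N_{ij}=2V^k_{il}V^l_{jk}$ and $N^i_j=V^i_{kl}V^{kl}_j+2V^{ik}_lV^l_{jk}$. Equations~\eqref{Vd}--\eqref{t} give
\begin{equation}
\begin{split}
\tfrac12\Oc^{ij}N_{ij}+\cc&=\cR_5+\cF[C]+\pr{2\Omega^2+2\Sigma\Omega+2\Omega_S-\Omega_G-2\Pi\Omega},\\
\Oc^j_iV^i_{kl}V^{kl}_j&=2\Hm[P]+2\Hm[C]-\Hi[C]-\He[C]+\cZ+2\cX-\hat C_G\Oc+\zeta,\\
2\Oc^j_iV^{ik}_lV^l_{jk}&=2\cR_1+2(t_{nj}+t_{il})-2\cY'+\cZ+2\cY+2(\hat C_S-\hat C_G)\Oc-\zeta .
\end{split}
\end{equation}
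The term $\zeta=(\bp\,u[T^AT^B]\phi)\,\bp[T^A,T^B]\phi$ cancels in the sum.

\paragraph{Part (b).}
This part is $-\Oc^{kl}_jI^j_{kl}+\cc$, with $I^j_{kl}=V^j_mV^m_{kl}+2V_{km}V^{mj}_l+2V^m_kV^j_{ml}$ symmetrized in $k,l$. At order $Y^4$ its three terms give $-\cR_3$, $-2\cR_6$ and $-2\cR_2$. At order $g^4$,
\begin{equation}
\begin{split}
\tfrac12I^j_{kl}={}&k^{Aj}(\bp T^AT^B)_k\bk^B_l+k^{Bj}\bk^A_k(\bp T^AT^B)_l+(T^BT^A\phi)^j\bk^A_k\bk^B_l\\
&+D^A\{T^A,T^B\}^j_k\bk^B_l+m^{AB}\bk^A_k(T^B)^j_l+D^A(\bp T^BT^A)_k(T^B)^j_l .
\end{split}
\end{equation}
The first two terms contribute $-\pr{8\Omega^2+4\Sigma\Omega}$ to (b). In the third, we write $T^A\otimes T^B+T^B\otimes T^A$ as the product of two total generators minus $T^AT^B\otimes1+1\otimes T^AT^B$. It then contributes $-\pr{4\Omega^2+4\Sigma\Omega+2\Sigma'}+4\cX$. The last three terms contribute $-4\cP_1$, $-2\cP_2$ and $-4\cD[E_D]+2\cP_G$.

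At order $g^2Y^2$,
\begin{equation}
\begin{split}
I^j_{kl}={}&2\big(\{T^A,\cM\}+\leg{T^A}\cM\big)^j_k\,\bk^A_l-2Y_{kln}(T^A)^n_m\bW^mk^{Aj}\\
&+2(T^A)^j_l\big[Y_{kmn}k^{Am}\bW^n-W_{kn}(T^A)^n_m\bW^m\big]\\
&+D^AY_{kln}\big[(T^A)^j_m\bW^{mn}-(T^A)^n_m\bW^{mj}\big].
\end{split}
\end{equation}
These four terms contribute $4\cN$, $-2\cF[C]$, $-2\cJ$ and $\cB_1-\cB_2$.

\paragraph{Parts (c) and (d).}
For any symmetric $X_{ab}$, we have $\Oc_{ab}X_{ab}=(\Oc^{ij}X_{ij}+\cc)+2\Oc^j_iX^i_j$. For (c) we take $X=-\{P+C,V''\}$. For (d) we take $X^i_j=6(T^A)^i_kV^k_l(T^A)^l_j$ and $X_{ij}=-6V_{kl}(T^A)^k_i(T^A)^l_j$. The entries in Section~\ref{sec:ano} follow from Eqs.~\eqref{Vd} and \eqref{t}.

\paragraph{Part (e).}
From Eq.~\eqref{M}, for a scalar fluctuation $\eta$,
\begin{equation}
\begin{split}
\tr\big[M(\phi)M^\dag(\eta)\big]^2={}&\bar\eta_i\bar\eta_j\bY^{ikl}W_{lm}\bY^{jmn}W_{nk}
+8\,\bk^A_k\bY^{kli}\bar\eta_iW_{lm}(T^A\eta)^m\\
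&+8(\bp T^AT^B\eta)(\bp T^BT^A\eta).
\end{split}
\end{equation}
We replace $\eta_a\eta_b$ by $\Oc_{ab}$ and add the conjugate. The three terms become $\cR_5$, $8(t_{nj}+t_{il})$ and $\pr{16\Omega^2+8\Omega_G}$.

\paragraph{Part (f).}
Define
\[
\mathcal L=\Oc_{ab}(\Theta^{AB}\phi)_a(\Theta^{AB}\phi)_b=\pr{8\Omega^2+2\Omega_G}+8\cX-2\hat C_G\Oc .
\]
The two $\Theta$ terms give $10\cZ+\frac14\mathcal L$, and the shift \eqref{dV} gives $-4\cZ-\mathcal L$.

\paragraph{Part (g).}
At the supersymmetric point, the invariants in Eq.~(23) of Ref.~\cite{LWX} are
\begin{equation}
\begin{gathered}
\tfrac12\Lambda^2=P_P-CP+\tfrac12(C_S+C^2)-\tfrac14C_G,\qquad H^2=2P_{P+C}+2(P+C)C+2C_S,\\
\bar H^2=-4CP,\qquad Y^{2F}=P_C+C^2+C_G,\qquad S_2(F)=S+G,\qquad S_2(S)=2S .
\end{gathered}
\end{equation}
The two-loop $\MS$ term is therefore $-2P_P+2P_C+C_S+4C^2-\frac{21}4C_G$. Converting the couplings in the one-loop term adds $2P_C-2CP-2C^2+3C_G$, which gives Eq.~\eqref{gs}.

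\paragraph{Part (h).}
The variation of $\frac1{12}V_{acde}V_{bcde}$ is the matrix $E=E_F+E_D$. It adds
$\leg EV=(\bW^kW_{ki}(E\phi)^i+\cc)+2\cD[E]$ to $\beta_V$. In $\beta_M$ it produces $f_k=W_{ki}(E\phi)^i-W_iE^i_k$ and $t^A=ET^A$. Adding Eq.~\eqref{trade} leaves $2W_iE^i_j\bW^j-2\cD[E]$.

\paragraph{Part (i).}
We expand $-2M(\eta)M^\dag(\eta)M(\eta)$ and replace $\eta_b\eta_c\eta_d$ by $\Oc_{bcd}$. The gaugino-gaugino entry vanishes because $\Oc_{ijk}=0$. With $B_{p;qr}=Y_{pkl}c^{kl}_{qr}$, the other entries are
\begin{equation}
\begin{split}
\delta M_{pq}&=-2\Oc^{kl}_jY_{pkm}\bY^{mjn}Y_{nlq}+(C_r-C_p-C_q)(B_{p;qr}+B_{q;pr})\phi^r,\\
\bp\,t^A\phi&=\big[\Oc^{kl}_jY_{kln}(T^A)^n_m\bW^{mj}\big]^*-4\,\bp\,u[T^AT^B]T^B\phi .
\end{split}
\end{equation}
By Eq.~\eqref{f}, the gauge part of $\partial_i\partial_jf_k$ is
$-2C_kB_{k;ij}+2(C_j-C_k)B_{i;jk}+2(C_i-C_k)B_{j;ik}$. Using also $u[T^AT^B]=\frac12u^{AB}+\frac i2f^{ABC}z^C$, we obtain
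\begin{equation}
\begin{split}
-f_k\bW^k+\cc&=2\cR_6-\cR_4+2\cF[C]+2\cG,\\
-2D^A\,\bp\,t^A\phi+\cc&=-2\cB_1+8\cP_1+4\cP_G .
\end{split}
\end{equation}
This completes the derivation of Eqs.~\eqref{g4}--\eqref{y4}.

\end{document}
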